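\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\EEmb}{EEmb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Reconstruction up to algebraic automorphisms]{Reconstructing the topology of elementary self-embedding monoids up to algebraic automorphisms}
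\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed transformation monoid has \emph{automatic homeomorphicity} if its isomorphisms onto closed transformation monoids are all homeomorphisms. By work of Pech and Pech and of Marimon and Pinsker, the monoid of elementary self-embeddings of a countable saturated structure inherits this property from the automorphism group.

We show that the abstract monoid always determines the topology of the automorphism group modulo the normal subgroup $K$ of those automorphisms that preserve the algebraic closure of every point. Consequently, the monoid has automatic homeomorphicity as soon as $K$, which is often trivial, has automatic homeomorphicity and a trivial center. For $\aleph_0$-categorical structures it suffices that the automorphism group has no non-trivial compact abelian normal subgroup.

For locally finite algebraic closure we determine exactly which groups $K$ guarantee automatic homeomorphicity. If $K$ is finite, then the monoid has automatic homeomorphicity if and only if all its automorphisms are continuous.
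\end{abstract}

\maketitle

\section{Automatic homeomorphicity}

For a countable set $X$ let $T_X$ be the monoid of all self-maps of $X$, with the topology of pointwise convergence. A transformation monoid on $X$ is called \emph{closed} if it is closed in $T_X$, and a permutation group is called \emph{closed} if it is closed in $\Sym(X)$. For a countable structure $\bA$, examples are the endomorphism monoid $\End(\bA)$, the monoid $\EEmb(\bA)$ of elementary self-embeddings, and their common group of units $\Aut(\bA)$.

The topology carries much information. For instance, two countable $\aleph_0$-categorical structures are bi-interpretable if and only if their automorphism groups are topologically isomorphic \cite{AZ}. So one would like to know when the topology is determined by the multiplication.

\begin{definition}
A closed transformation monoid (a closed permutation group) on a countable set has \emph{automatic homeomorphicity} if each of its isomorphisms onto a closed transformation monoid (a closed permutation group) on a countable set is a homeomorphism.
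\end{definition}

For monoids this notion is due to Bodirsky, Pinsker, and Pongr\'acz \cite{BPP}. A recent survey is \cite{MP}. The general results about $\EEmb(\bA)$ include the following.
\begin{itemize}
\item Lascar \cite{Las89} showed that, for $G$-finite $\aleph_0$-categorical structures, isomorphisms between such monoids are continuous on the automorphism groups.
\item Pech and Pech \cite{PP} proved automatic homeomorphicity for every countable saturated structure whose automorphism group has automatic homeomorphicity and a trivial center.
\item Pinsker and Schindler \cite{PS} showed that for $\aleph_0$-categorical structures without algebraicity the topology is the algebraically defined Zariski topology.
\item De la Nuez Gonz\'alez, Ghadernezhad, Marimon, and Pinsker \cite{NGMP} showed that there is no strictly coarser Hausdorff semigroup topology if $\bA$ is saturated and algebraic closure is locally finite and modular. This does not exclude incomparable topologies.
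\end{itemize}
Marimon and Pinsker extended the conclusion of Lascar's theorem to the whole monoid, and they removed the condition on the center from the theorem of Pech and Pech:

\begin{theorem}[\cite{MP}]\label{MP}
Let $\bA$ be a countable saturated structure. If $\Aut(\bA)$ has automatic homeomorphicity, then so does $\EEmb(\bA)$.
\end{theorem}

The remaining hypothesis is the hard one. It has to be verified case by case, usually through the small index property or through Rubin's $\forall\exists$-interpretations. It cannot just be deleted: building on a construction of Evans and Hewitt \cite{EH}, Bodirsky, Evans, Kompatscher, and Pinsker \cite{BEKP} found $\aleph_0$-categorical structures for which $\EEmb(\bA)$ lacks automatic homeomorphicity.

In this paper we use the non-invertible elements of the monoid to reconstruct the topology of the group. This confines every failure of automatic homeomorphicity to one small normal subgroup.

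\section{Main results}

Let $\bA$ be a countable saturated structure. Then $\EEmb(\bA)$ is the closure of $\Aut(\bA)$ in $T_A$. We write $\acl$ for algebraic closure in $\bA$, without imaginaries, and call it \emph{locally finite} if finite sets have finite closures. Countable $\aleph_0$-categorical structures are saturated and have locally finite algebraic closure.

\begin{definition}
An automorphism $g$ of $\bA$ is \emph{algebraic} if $\acl(g(a))=\acl(a)$ for all $a\in A$. The group of algebraic automorphisms is denoted by $K(\bA)$.
\end{definition}

This is a closed normal subgroup of $\Aut(\bA)$. It contains every compact normal subgroup, since the orbit of $a$ under such a subgroup is finite and invariant under the stabilizer of $a$. If $\acl$ is locally finite, then $K(\bA)$ has finite orbits, so it is the largest compact normal subgroup. In that setting it also occurs in \cite{NGMP}.

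Our first result moves both hypotheses of Pech and Pech from $\Aut(\bA)$ to $K(\bA)$.

\begin{theorem}\label{main}
Let $\bA$ be a countable saturated structure. If $K(\bA)$ has automatic homeomorphicity and a trivial center, then $\EEmb(\bA)$ has automatic homeomorphicity.
\end{theorem}

For $\aleph_0$-categorical structures we can do without any reconstruction hypothesis.

\begin{theorem}\label{categorical}
Let $\bA$ be a countable $\aleph_0$-categorical structure. If $\Aut(\bA)$ has no non-trivial compact abelian normal subgroup, then $\EEmb(\bA)$ has automatic homeomorphicity.
\end{theorem}

In the following cases $K(\bA)$ is trivial, so that $\EEmb(\bA)$ has automatic homeomorphicity whether or not $\Aut(\bA)$ does:
\begin{itemize}
\item all countably infinite $\aleph_0$-categorical structures with a primitive automorphism group, because the orbits of $K(\bA)$ are finite blocks;
\item all countable saturated structures in which singletons are algebraically closed. Nothing is required of the closures of larger sets. Examples with algebraicity are the universal homogeneous semilattice and the universal homogeneous meet-tree.
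\end{itemize}

We turn to the negative side. In Theorem~\ref{categorical} it is not enough to assume that $\Aut(\bA)$ has a trivial center (Example~\ref{centerless}). Moreover, for locally finite algebraic closure we can say exactly which groups $K(\bA)$ force automatic homeomorphicity. Note that a compact permutation group is also a closed transformation monoid.

\begin{theorem}\label{sharp}
For a compact permutation group $P$ on a countable set, the following are equivalent:
\begin{enumerate}
\item $\EEmb(\bA)$ has automatic homeomorphicity whenever $\bA$ is countable and saturated, $\acl$ is locally finite, and $K(\bA)$ is topologically isomorphic to $P$;
\item $P$ has a trivial center and, as a transformation monoid, automatic homeomorphicity.
\end{enumerate}
If $P$ is finite and violates \textup{(2)}, then there is an $\aleph_0$-categorical counterexample to \textup{(1)}.
\end{theorem}

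An individual structure may well have automatic homeomorphicity although $K(\bA)$ has a center. The next theorem gives a criterion.

\begin{theorem}\label{criterion}
Let $\bA$ be a countable saturated structure such that $K(\bA)$ is finite or, more generally, is compact and has automatic homeomorphicity. Then $\EEmb(\bA)$ has automatic homeomorphicity if and only if every automorphism of the monoid $\EEmb(\bA)$ is continuous.
\end{theorem}

We do not know whether this equivalence holds for all $\aleph_0$-categorical structures.

Our method also extends Lascar's theorem. Fix an $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous elementary extension $\bC$ of $\bA$. Put $\Gamma:=\Aut(\bC)$, and let $\Gamma_{(D)}$ be the pointwise stabilizer of $D\subseteq C$. By a \emph{model} we mean a countable elementary substructure of $\bC$. For finite $F\subseteq C$, the group of \emph{Lascar strong automorphisms over $F$} is
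\[
\Lambda_F:=\langle\, \Gamma_{(D)}\mid D\text{ is a model containing }F\,\rangle .
\]
We have $\gamma\Lambda_F\gamma^{-1}=\Lambda_{\gamma(F)}$ for $\gamma\in\Gamma$. The quotient $\Gamma_{(F)}/\Lambda_F$ is the \emph{Lascar group over $F$} \cite{Las82}. As several definitions of $G$-finiteness are in use, we spell out our hypothesis.

\begin{theorem}\label{lascar}
Let $\bA$ be a countable saturated structure whose Lascar groups over finite subsets of $A$ are all finite. Then $\EEmb(\bA)$ has automatic homeomorphicity. Moreover, every homomorphism from $\EEmb(\bA)$ to the monoid of injective self-maps of a countable set is continuous.
\end{theorem}

The second assertion is a monoid analogue of the small index property, which Lascar \cite{Las91} conjectured for $G$-finite $\aleph_0$-categorical structures.

Behind Theorems~\ref{main}--\ref{criterion} stands the following proposition, which holds for all countable saturated structures.

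\begin{proposition}\label{modK}
Let $\bA$ be countable and saturated, let $X$ be countable, and let $\varphi\colon\EEmb(\bA)\to T_X$ be an injective monoid homomorphism such that $\varphi(\Aut(\bA))$ is a closed permutation group. Then $\varphi(K(\bA))$ is a closed permutation group, and $\varphi$ induces a topological isomorphism
\[
\Aut(\bA)/K(\bA)\longrightarrow\varphi(\Aut(\bA))/\varphi(K(\bA)).
\]
\end{proposition}

The units of a closed transformation monoid form a closed permutation group. So the proposition applies to isomorphisms of $\EEmb(\bA)$ onto closed monoids, and also to restrictions of such isomorphisms of $\End(\bA)$. This will give:

\begin{corollary}\label{end}
Let $\bA$ be as in Theorem~\ref{main}, \ref{categorical}, or~\ref{lascar}, and let $\bB$ be any countable structure. Then every isomorphism $\End(\bA)\to\End(\bB)$ restricts to a topological isomorphism $\Aut(\bA)\to\Aut(\bB)$. In particular, if such an isomorphism exists and both structures are $\aleph_0$-categorical, then they are bi-interpretable.
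\end{corollary}

The plan is as follows. In Section~\ref{sec:pairs} we show that, for an arbitrary action of $\EEmb(\bA)$ on a countable set, every point is fixed, in a suitable sense, by some $\Lambda_F$. The idea of seeking finite supports modulo strong automorphisms is Lascar's \cite{Las82,Las89}. We find them by a binary tree argument, as in proofs of the small index property \cite{HHLS}, with a special pair of self-embeddings at each level. Such pairs exist by a theorem of Hanson \cite{Han}, and Section~\ref{sec:existence} contains a direct proof. In Section~\ref{sec:proofs} the supports are used to compare the two topologies.

\section{Generating pairs}\label{sec:pairs}

From now on $\bA$ is a countably infinite saturated structure (for finite structures there is nothing to prove), and
\[
M:=\EEmb(\bA),\qquad G:=\Aut(\bA),\qquad K:=K(\bA).
\]
Let $\cE$ be the set of elementary embeddings $\bA\to\bC$. It contains $M$, and we write $1$ for the inclusion. The images of the members of $\cE$ are called \emph{copies}. They are exactly the saturated models, so the union of an $\omega$-chain of copies is a copy. We use the following standard facts (cf.~\cite[Chapter 10]{Hod}).
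\begin{enumerate}[(C1)]
\item Types in countably many variables over countable sets are realized in $\bC$. Elementary maps between countable subsets of $C$ extend to elements of $\Gamma$.
\item For finite $F\subseteq A$ and countable $D\subseteq C$ there is $\gamma\in\Gamma_{(F)}$ with $\gamma(D)\subseteq A$. In particular, every countable set lies in a copy.
\item If $D$ is a model, then every point of $C\setminus D$ has an infinite orbit under $\Gamma_{(D)}$.
\end{enumerate}

\begin{definition}
Let $F\subseteq A$ be finite. A \emph{generating pair over $F$} is a pair $f_0,f_1\in M$, both fixing $F$ pointwise, such that
\[
\Lambda_F=\langle\Gamma_{(f_0(A))},\Gamma_{(f_1(A))}\rangle .
\]
\end{definition}

By Proposition~\ref{pairs} below, there is a generating pair over every finite set. To exploit this, we turn actions of $M$ into actions of $\Gamma$.

Let $M$ act on a countable set $X$, written $f\cdot x$. The action need not be continuous, and it need not be by injections. For $u,v\in\cE$ and $x,y\in X$ put $(u,x)\sim(v,y)$ if
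\begin{equation}\label{sim}
(w^{-1}u)\cdot x=(w^{-1}v)\cdot y
\end{equation}
for some $w\in\cE$ whose image contains $u(A)\cup v(A)$. If \eqref{sim} holds for $w$, then it holds for every $w'\in\cE$ with $w'(A)\supseteq w(A)$: apply $w'^{-1}w\in M$ to both sides. Hence, by (C2), $\sim$ is an equivalence relation. Let $[u,x]$ denote the class of $(u,x)$. The group $\Gamma$ acts on the classes by $\gamma[u,x]:=[\gamma u,x]$.

\begin{lemma}\label{classes}
Let $u,v\in\cE$.
\begin{enumerate}
\item $[uf,x]=[u,f\cdot x]$ for all $f\in M$ and $x\in X$.
\item $[u,x]$ is fixed by $\Gamma_{(u(A))}$.
\item If $M$ acts faithfully and $[u,x]=[v,x]$ for all $x\in X$, then $u=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) take $w=u$ in \eqref{sim}. Claim (2) is clear. In (3), since $X$ is countable, (C2) gives a single $w$ that witnesses $(u,x)\sim(v,x)$ for all $x$. Then $w^{-1}u=w^{-1}v$ by faithfulness.
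\end{proof}

\begin{proposition}\label{support}
For all $u\in\cE$ and $x\in X$ there is a finite set $F\subseteq u(A)$ such that $\Lambda_F$ fixes $[u,x]$.
\end{proposition}
\begin{proof}
Since $u$ extends to an element of $\Gamma$, we may assume $u=1$. Write $A$ as the union of a chain $F_0\subseteq F_1\subseteq\cdots$ of finite sets, and let $f_{n,0},f_{n,1}$ be a generating pair over $F_n$. For $s\in\{0,1\}^\omega$ put
\[
u_s:=\lim_{m\to\infty}f_{0,s(0)}f_{1,s(1)}\cdots f_{m,s(m)}\in M .
\]
The limit exists because each point of $A$ is fixed by all but finitely many factors.

As $X$ is countable, there are $s\neq t$ with $u_s\cdot x=u_t\cdot x$, and hence $[u_s,x]=[u_t,x]$. Let $n$ be the first place where $s$ and $t$ differ, say $s(n)=0$ and $t(n)=1$. Then
\[
u_s=p\,f_{n,0}\,w_0,\qquad u_t=p\,f_{n,1}\,w_1,
\]
where $p,w_0,w_1\in M$, and $w_0,w_1$ fix $F_n$ pointwise. Extend $p$ to an element of $\Gamma$ and apply its inverse. We obtain
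\[
[f_{n,0}w_0,x]=[f_{n,1}w_1,x].
\]
By Lemma~\ref{classes}(2), this class is fixed by both $\Gamma_{(f_{n,0}(A))}$ and $\Gamma_{(f_{n,1}(A))}$, and thus by $\Lambda_{F_n}$. It equals $\gamma[1,x]$, where $\gamma\in\Gamma_{(F_n)}$ extends $f_{n,0}w_0$. Since $\gamma$ normalizes $\Lambda_{F_n}$, this group fixes $[1,x]$.
\end{proof}

\section{Existence of generating pairs}\label{sec:existence}

This section supplies the pairs that were used above.

\begin{proposition}\label{pairs}
There is a generating pair over every finite set $F\subseteq A$.
\end{proposition}

This follows from Hanson's full existence theorem for bounded ultraimaginary independence \cite{Han}. The special case that we need has a short proof by coheirs.

Recall that a type is \emph{finitely satisfiable} in a set $D$ if each of its formulas has a solution in $D$. Such a type extends to a complete type over any larger parameter set that is still finitely satisfiable in $D$. Every type over a model is finitely satisfiable in that model.

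For a model $D$, let $\Sigma(D)$ be the set of those formulas with parameters in $A$ that have a solution in $D$. Thus $\Sigma(B)\subseteq\Sigma(D)$ says that $\tp(B/A)$ is finitely satisfiable in $D$.

\begin{lemma}\label{coheir}
If $B$ and $D$ are models with $\Sigma(B)\subseteq\Sigma(D)$, then $\Gamma_{(D)}\le\langle\Gamma_{(A)},\Gamma_{(B)}\rangle$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma_{(D)}$. Extend $\tp(B/A)$ to a type over $A\cup\gamma(A)$ that is finitely satisfiable in $D$. By (C1) it is realized by $B'=\beta(B)$ for some $\beta\in\Gamma_{(A)}$.

Let $\psi$ be a formula without parameters and $\bar a$ a tuple from $A$. The formula $\psi(\bar y,\bar a)\wedge\neg\psi(\bar y,\gamma(\bar a))$ has no solution in $D$, so it has none in $B'$. Therefore the union of $\gamma\restr_A$ and the identity of $B'$ is a well-defined elementary map. Extend it to $\delta\in\Gamma$. Then $\delta\in\beta\Gamma_{(B)}\beta^{-1}$ and $\delta^{-1}\gamma\in\Gamma_{(A)}$.
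\end{proof}

\begin{lemma}\label{minimal}
Let $F\subseteq A$ be finite. There is $v\in\cE$, fixing $F$ pointwise, such that $\Sigma(v(A))$ is minimal under inclusion among the sets $\Sigma(D)$, where $D$ ranges over the models containing $F$.
\end{lemma}
\begin{proof}
Let $(\Sigma(D_i))_{i\in I}$ be a non-empty chain of such sets, with intersection $\Sigma$. Consider the following conditions on variables $(y_a)_{a\in A}$: the map $a\mapsto y_a$ is elementary and fixes $F$, and no tuple of the $y_a$ satisfies a formula over $A$ that lies outside $\Sigma$.

Finitely many formulas outside $\Sigma$ lie outside a single $\Sigma(D_i)$. Finitely many of the other conditions amount to a consistent formula over $F$, which has a solution in $D_i$. So the conditions are consistent, and by (C1) there is $v\in\cE$ fixing $F$ with $\Sigma(v(A))\subseteq\Sigma$.

By Zorn's lemma a minimal set $\Sigma(D)$ exists. The same argument, applied to the chain consisting of this set alone, gives the required $v$.
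\end{proof}

\begin{proof}[Proof of Proposition~\ref{pairs}]
Take $v$ from Lemma~\ref{minimal}, and put $B:=v(A)$ and $\Delta:=\langle\Gamma_{(A)},\Gamma_{(B)}\rangle\le\Lambda_F$.

Let $D$ be any model containing $F$. Extend $\tp(D/B)$ to a type over $A\cup B$ that is finitely satisfiable in $B$. It is realized by $\beta(D)$ for some $\beta\in\Gamma_{(B)}$. Then $F\subseteq\beta(D)$ and $\Sigma(\beta(D))\subseteq\Sigma(B)$. By minimality the last two sets are equal. Now Lemma~\ref{coheir} gives $\beta\Gamma_{(D)}\beta^{-1}\le\Delta$, so $\Gamma_{(D)}\le\Delta$. This proves $\Delta=\Lambda_F$.

By (C2), some $\gamma\in\Gamma_{(F)}$ maps $A\cup B$ into $A$. As $\gamma$ normalizes $\Lambda_F$, the maps $\gamma\restr_A$ and $\gamma v$ form a generating pair over $F$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We need some standard facts about Polish groups. A bijective continuous homomorphism between Polish groups is a homeomorphism \cite[Theorem 1.2.6]{BK}; hence a homomorphism with closed graph is continuous. Analytic sets have the Baire property, a subgroup of countable index with the Baire property is open, and Baire measurable homomorphisms between Polish groups are continuous \cite[21.6, 9.9, 9.10]{Kec}.

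First we describe $K$ in terms of the multiplication of $M$.

\begin{lemma}\label{equations}
For $g\in M$ the following are equivalent:
\begin{enumerate}
\item $g(a)\in\acl(a)$ for all $a\in A$;
\item $gf(A)\subseteq f(A)$ for all $f\in M$;
\item $ugf=vgf$ for all $u,v,f\in M$ with $uf=vf$.
\end{enumerate}
An automorphism $g$ lies in $K$ if and only if $g$ and $g^{-1}$ satisfy these conditions. If $\acl$ is locally finite, then every $g\in M$ that satisfies them lies in $K$.
\end{lemma}
\begin{proof}
Models are algebraically closed, so (1) implies (2). Clearly (2) implies (3). Suppose that $b:=g(a)\notin\acl(a)$. Then $b$ has a conjugate over $a$ outside $A$, so some copy contains $a$ but not $b$. By (C2), applied with $F=\{a,b\}$, we may assume that this copy is $f(A)$ for some $f\in M$. By (C3), some $\delta\in\Gamma_{(f(A))}$ moves $b$. Let $\gamma\in\Gamma$ map $A\cup\delta(A)$ into $A$. Then $u:=\gamma\restr_A$ and $v:=\gamma\delta\restr_A$ violate (3).

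The description of $K$ is immediate from (1). If $\acl(a)$ is finite and $g$ satisfies (1), then $g$ maps $\acl(a)$ injectively into $\acl(g(a))\subseteq\acl(a)$. So these two sets are equal and $g$ permutes them. As $a$ is arbitrary, $g\in K$.
\end{proof}

Let $\varphi\colon M\to T_X$ be as in Proposition~\ref{modK}, and write $f\cdot x:=\varphi(f)(x)$. Let $\tau$ be the given topology of $M$, and let $\tau'$ be the topology pulled back along $\varphi$. Both are Hausdorff monoid topologies, and both make $G$ a Polish group. As usual in the theory of automatic continuity, we measure their difference by the \emph{separating subgroup}
\[
S:=\{s\in G\mid \text{there are } g_n\in G \text{ with } g_n\to 1 \text{ in }\tau \text{ and } g_n\to s\text{ in }\tau'\}.
\]

\begin{lemma}\label{separating}
$S$ is a normal subgroup of $G$. If $Q\supseteq S$ is a normal subgroup of $G$ that is closed in both topologies, then $\tau$ and $\tau'$ induce the same topology on $G/Q$.
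\end{lemma}
\begin{proof}
The closure of the diagonal in $(G,\tau)\times(G,\tau')$ is a subgroup, and it equals $\{(g,gs)\mid g\in G,\ s\in S\}$. Hence $S$ is a $\tau'$-closed normal subgroup, and the natural map $(G,\tau)\to(G,\tau')/S$ has closed graph. So this map is continuous. It induces a continuous bijective homomorphism $(G,\tau)/Q\to(G,\tau')/Q$ of Polish groups.
\end{proof}

\begin{proposition}\label{SinK}
$S\le K$. If $\tau$ and $\tau'$ agree on $K$, then $S$ lies in the center of $K$.
\end{proposition}
\begin{proof}
Let $s\in S$ be witnessed by $(g_n)$, let $f\in M$, and put $B:=f(A)$. Fix $x\in X$. By Proposition~\ref{support}, $[f,x]$ is fixed by $\Lambda_F$ for some finite $F\subseteq B$. Choose $n$ so large that $g_n$ fixes $F$ pointwise and $g_nf\cdot x=sf\cdot x$, and extend $g_n$ to $\gamma\in\Gamma_{(F)}$. Then
\[
[sf,x]=[1,sf\cdot x]=[1,g_nf\cdot x]=[g_nf,x]=\gamma[f,x].
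\]
So $[sf,x]$ is fixed by $\Lambda_F$, and in particular by $\Gamma_{(B)}$.

This holds for every $x\in X$. By Lemma~\ref{classes}(3), $\delta sf=sf$ for all $\delta\in\Gamma_{(B)}$. By (C3) it follows that $s(B)\subseteq B$. The same applies to $s^{-1}\in S$, so $s\in K$ by Lemma~\ref{equations}.

Finally, let $k\in K$. The sequence $g_nkg_n^{-1}$ lies in $K$. It converges to $k$ in $\tau$ and to $sks^{-1}$ in $\tau'$. If the topologies agree on $K$, the limits are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{modK}]
Condition (3) of Lemma~\ref{equations} defines a $\tau'$-closed subset of $M$. Hence $K$ is $\tau'$-closed in $G$. Now apply Proposition~\ref{SinK} and Lemma~\ref{separating}.
\end{proof}

Next we pass from $G$ to $M$. If $k\in K$ and $f\in M$, then $k$ permutes $f(A)$ and $f^{-1}kf\in K$. Thus $Kf\subseteq fK$. So for $Q\in\{\{1\},K\}$ the cosets $fQ$ form a monoid $M/Q$. The next lemma uses the superhomogeneous substructures of Pech and Pech \cite{PP}. Its case $Q=\{1\}$ serves to recover the lifting theorem of Marimon and Pinsker \cite{MP}, and the case $Q=K$ is needed for Theorem~\ref{criterion}.

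\begin{lemma}\label{rigid}
Let $Q\in\{\{1\},K\}$ be $\tau$-compact. Let $\iota\colon M\to M/Q$ be a homomorphism with $\iota(g)=gQ$ for all $g\in G$. Then $\iota(f)=fQ$ for all $f\in M$.
\end{lemma}
\begin{proof}
Fix $f\in M$ and a countable dense set $G_0\subseteq G$. We first find $e\in M$ such that
\begin{enumerate}[(a)]
\item for each $h\in G_0\cup\{f\}$ there is $\tilde h\in G$ with $eh=\tilde he$;
\item each point of $A\setminus e(A)$ has an infinite orbit under the group $\{g\in G\mid ge=e\}$.
\end{enumerate}
Let $B_0:=A$, and let $\Delta_0\le\Gamma$ be a countable group containing an extension of each member of $G_0\cup\{f\}$. Given $B_n$ and $\Delta_n$, choose a copy $B_{n+1}$ containing $\delta(B_n)$ for all $\delta\in\Delta_n$. By (C3) there is a countable group $\Delta_{n+1}$ with $\Delta_n\le\Delta_{n+1}\le\Gamma$ such that every point of $B_{n+1}\setminus A$ has an infinite orbit under $\Delta_{n+1}\cap\Gamma_{(A)}$. The union of the $B_n$ is a copy $v(A)$, and $v^{-1}\delta v\in G$ for all $\delta\in\bigcup_n\Delta_n$. These automorphisms show that $e:=v^{-1}\restr_A$ satisfies (a) and (b).

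Write $\iota(e)=e'Q$ and $\iota(f)=f'Q$. If $g\in G$ and $ge=e$, then $ge'\in e'Q$. As $Q$ has finite orbits, (b) yields $e'(A)\subseteq e(A)$. So $e'=ew$ for some $w\in M$. For $h\in G_0$, applying $\iota$ to the equation in (a) gives
\[
ewhQ=\tilde hewQ=ehwQ,
\]
and hence $wh\in hwQ$. Since $Q$ is compact, this is a closed condition on $h$. Therefore it holds for all $h\in M$, including $f$. Applying $\iota$ to $ef=\tilde fe$ now gives
\[
ewf'Q=\tilde fewQ=efwQ=ewfQ .
\]
As $ew$ is injective, $f'Q=fQ$.
\end{proof}

\begin{proposition}\label{lift}
Suppose that $\varphi(M)$ is closed. Let $Q\in\{\{1\},K\}$ be compact in both topologies, and suppose that $\tau$ and $\tau'$ induce the same topology on $G/Q$. Then
\[
R_Q:=\{(f,fq)\mid f\in M,\ q\in Q\}
\]
is closed in $(M,\tau)\times(M,\tau')$. If $Q=\{1\}$, then $\tau=\tau'$ on $M$.
\end{proposition}
\begin{proof}
Let $R$ be the closure of $\{(g,gq)\mid g\in G,\ q\in Q\}$ in $(M,\tau)\times(M,\tau')$. It is a submonoid, and each fiber $\iota(f):=\{h\mid(f,h)\in R\}$ is a union of cosets $hQ$. We claim that it is exactly one coset.

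Let $\bar x$ be a finite tuple from $X$. The set $Q\cdot\bar x$ is finite. Its setwise stabilizer in $G$ is $\tau'$-open and contains $Q$, so it is $\tau$-open. Thus there is a finite set $F_{\bar x}\subseteq A$ such that for $g,g'\in G$
\begin{equation}\label{uniform}
g\restr_{F_{\bar x}}=g'\restr_{F_{\bar x}}\quad\Longrightarrow\quad gQ\cdot\bar x=g'Q\cdot\bar x .
\end{equation}
Let $g_n\in G$ converge to $f$ in $\tau$. By \eqref{uniform}, for each $x\in X$ the sequence $g_n\cdot x$ takes only finitely many values. Since $\varphi(M)$ is closed, a subsequence of $(g_n)$ converges in $(M,\tau')$. So $\iota(f)\ne\emptyset$. If $h,h'\in\iota(f)$, then approximating $(f,h)$ and $(f,h')$ and using \eqref{uniform} shows $hQ\cdot\bar x=h'Q\cdot\bar x$ for all $\bar x$. By the $\tau'$-compactness of $Q$, we get $h'\in hQ$. This proves the claim.

Thus $\iota\colon M\to M/Q$ is a homomorphism with $\iota(g)=gQ$ for $g\in G$. By Lemma~\ref{rigid}, $R=R_Q$.

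Now let $Q=\{1\}$. Then $R$ is the diagonal, so every $f\in M$ is a limit of automorphisms in both topologies simultaneously. Hence \eqref{uniform} holds for all $g,g'\in M$, which gives $\tau'\subseteq\tau$. Conversely, for finite $F\subseteq A$ there is a tuple $\bar x$ such that automorphisms agreeing on $\bar x$ agree on $F$, because the topologies coincide on $G$. This passes to $M$ in the same way, so $\tau\subseteq\tau'$.
\end{proof}

The case $Q=\{1\}$ contains Theorem~\ref{MP}. Together with Lemma~\ref{separating}, it shows that $M$ has automatic homeomorphicity provided that $S=\{1\}$ for every $\varphi$ as in Proposition~\ref{modK}. We verify this in the next three proofs.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{modK}, $\varphi(K)$ is a closed permutation group. So $\tau$ and $\tau'$ agree on $K$. By Proposition~\ref{SinK}, $S$ lies in the center of $K$, which is trivial.
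\end{proof}

\begin{proof}[Proof of Theorem~\ref{categorical}]
Suppose $S\ne\{1\}$. By Proposition~\ref{SinK}, the $\tau$-closure $S_0$ of $S$ is a compact normal subgroup of $G$ inside $K$. Let $S_{i+1}$ be the intersection of the maximal proper open normal subgroups of $(S_i,\tau)$, with $S_{i+1}=\{1\}$ if $S_i=\{1\}$. All $S_i$ are compact and normal in $G$.

If $S_i$ induces a non-trivial group on an orbit of $K$, then $S_{i+1}$ induces a proper subgroup of it. By $\aleph_0$-categoricity the orbits of $K$ have bounded size. So there is a last non-trivial term $W$ of the sequence.

Enumerate the countably many maximal proper open normal subgroups of $W$, and discard each one that contains the intersection of its predecessors. Call the remaining ones $W_j$. They still intersect trivially, and $W$ maps onto every finite product of the simple groups $W/W_j$. By compactness, $W$ is a direct product of countably many finite simple groups $T_j$.

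By hypothesis $W$ is not abelian, so some factor $T$ is non-abelian. Every non-abelian simple normal subgroup $T'$ of $W$ is a factor: it projects onto some non-abelian $T_j$, whence $T_j=[T',T_j]\le T'$. Thus an element $t\in T\setminus\{1\}$ has only countably many conjugates in $G$. Its centralizer is closed in both topologies and has countable index, so it is $\tau$-open. A $\tau$-open and $\tau'$-closed subgroup contains $S$ by the definition of $S$, and hence contains $S_0$. So $t$ is central in $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lascar}]
Let $F\subseteq A$ be finite. We first show that $\Gamma_{(F')}\le\Lambda_F$ for some finite $F'\subseteq A$. Since $\Gamma_{(A)}\le\Lambda_F$, extending automorphisms to $\bC$ defines a homomorphism $G_{(F)}\to\Gamma_{(F)}/\Lambda_F$. Its kernel $L$ has countable index in $G$.

Let $f_0,f_1$ be a generating pair over $F$. We claim that $g\in G$ lies in $L$ if and only if there are $u_0,\dots,u_m\in M$ such that $u_m=u_0g$ and such that for each $i<m$ we have $u_if_0=u_{i+1}f_0$ or $u_if_1=u_{i+1}f_1$. Given such $u_i$, extend them to $\hat u_i\in\Gamma$. Then $\hat u_0^{-1}\hat u_m$ extends $g$ and is the product of the elements $\hat u_i^{-1}\hat u_{i+1}\in\Lambda_F$. Conversely, let $\gamma_1\cdots\gamma_m$ extend $g$, where each $\gamma_i$ fixes $f_0(A)$ or $f_1(A)$ pointwise. Put $u_i:=\delta\gamma_1\cdots\gamma_i\restr_A$, where $\delta$ is chosen by (C2) so that all images lie in $A$. This proves the claim.

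So $L$ is analytic, and therefore open. Choose a finite $F'\supseteq F$ in $A$ with $G_{(F')}\le L$. Let $\gamma\in\Gamma_{(F')}$. As in the proof of Lemma~\ref{rigid}, there is a copy $B\supseteq A$ with $\gamma(B)=B$. By the uniqueness of countable saturated models, some $\delta\in\Gamma_{(F')}$ maps $B$ onto $A$. Then $\delta\gamma\delta^{-1}$ extends an element of $G_{(F')}$, so it lies in $\Lambda_F$. Hence $\gamma\in\Lambda_F$, as required.

Now let $M$ act on a countable set $X$, and let $x\in X$. By Proposition~\ref{support}, $[1,x]$ is fixed by $\Gamma_{(F')}$ for some finite $F'\subseteq A$. So $[f,x]=[f',x]$ whenever $f,f'\in M$ agree on $F'$. This equality says that $hf\cdot x=hf'\cdot x$ for some $h\in M$. If $M$ acts by injections, then $f\cdot x=f'\cdot x$, and the action is continuous.

Finally, take the action given by $\varphi$, and let $s\in S$ be witnessed by $(g_n)$. For each $x\in X$ and all large $n$ we have $[s,x]=[g_n,x]=[1,x]$. By Lemma~\ref{classes}(3), $s=1$.
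\end{proof}

\begin{proof}[Proof of Corollary~\ref{end}]
The restriction of the isomorphism to $M$ satisfies the assumptions of Proposition~\ref{modK}. In each of the three cases we have shown $S=\{1\}$, so Lemma~\ref{separating} applies with $Q=\{1\}$. The last assertion follows from \cite{AZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The condition is clearly necessary. Assume that all automorphisms of $M$ are continuous, and let $\varphi$ be an isomorphism onto a closed submonoid of $T_X$. Then $\tau$ and $\tau'$ agree on $K$ and on $G/K$, by the hypothesis and Proposition~\ref{modK}. By Proposition~\ref{lift}, $R_K$ is closed.

Let $D$ be the union of $K$ and a countable $\tau$-dense subset of $M$. In the compact space $\prod_{f\in M}(fK,\tau')$ consider the closed conditions
\begin{equation}\label{system}
\theta(f)\theta(h)=\theta(fh)\quad(f,h\in M),\qquad \theta(d)=d\quad(d\in D).
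\end{equation}
A solution $\theta$ is an endomorphism of $M$ with $\theta(fk)=\theta(f)k$ for $k\in K$. It permutes each coset $fK$, so it is an automorphism. Hence it is $\tau$-continuous, and it fixes a dense set. Thus the identity is the only solution of \eqref{system}.

Fix $x,y\in X$. We claim that $f\cdot x=y$ if and only if there are $m\ge 0$, sets $I\subseteq\{0,\dots,m\}^3$ and $J\subseteq\{0,\dots,m\}$, and pairs $(f_i,h_i)\in R_K$ for $i\le m$, such that $f_0=f$ and
\begin{enumerate}[(a)]
\item $f_if_j=f_l$ for $(i,j,l)\in I$, and $f_i=h_i\in D$ for $i\in J$;
\item whenever $k_0,\dots,k_m\in K$ satisfy $h_ik_ih_jk_j=h_lk_l$ for $(i,j,l)\in I$ and $k_i=1$ for $i\in J$, we have $h_0k_0\cdot x=y$.
\end{enumerate}
Given such data, apply (b) to the $k_i$ with $h_ik_i=f_i$ to get $f\cdot x=y$. Conversely, let $f\cdot x=y$. The closed condition $\theta(f)\cdot x\ne y$ is inconsistent with \eqref{system}, and so, by compactness, with finitely many of its equations. List $f$ and the elements occurring in these equations as $f_0,\dots,f_m$, without repetition. Record the equations in $I$ and $J$, and put $h_i:=f_i$. This proves the claim.

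For fixed $m,I,J$, the conditions define a Borel subset of the Polish space $R_K^{m+1}$. Indeed, $\{(d,d)\mid d\in D\}$ is $\sigma$-compact, because the topologies agree on $K$. The negation of (b) is the projection of a closed set along the compact space $K^{m+1}$, so it is closed.

It follows that $\{f\in M\mid f\cdot x=y\}$ is analytic in $(M,\tau)$. So $\varphi\restr_G$ is Baire measurable, hence continuous, hence a homeomorphism onto its image. Proposition~\ref{lift} with $Q=\{1\}$ completes the proof.
\end{proof}

It remains to construct the negative examples. We use a variant of the Cherlin--Hrushovski structure (see \cite{Las82}) and the familiar device of twisting by a discontinuous character of a profinite quotient (cf.~\cite{EH,BEKP}).

\begin{proof}[Proof of Theorem~\ref{sharp}]
Assume (2), let $\bA$ be as in (1), and let $\varphi$ be an isomorphism of $M$ onto a closed monoid. By Lemma~\ref{equations}, $K$ is $\tau'$-closed in $M$. So $\varphi(K)$ is a closed transformation monoid, and $\tau=\tau'$ on $K$. By Proposition~\ref{SinK}, $S=\{1\}$, and $\varphi$ is a homeomorphism.

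For the converse we build a structure from two parts. Let $(H,\chi)$ be the Fra\"\i ss\'e limit of the finite sets in which, for each $n\ge1$, every $n$-element subset $E$ has a color $\chi(E)\in\bZ/n!\bZ$. Let $\bH$ be the structure on $H$ whose relations specify the differences $\chi(E)-\chi(E')$ for $|E|=|E'|$. It is a reduct of $(H,\chi)$, so it is $\aleph_0$-categorical and has no algebraicity. Each $f\in\EEmb(\bH)$ adds a constant $t_n(f)$ to the colors of all $n$-element sets, and each $t_n$ is a homomorphism.

Adding constants to the colors preserves the extension property of $(H,\chi)$. So back-and-forth gives, for each $m$, an automorphism $g_m$ of $\bH$ that fixes the first $m$ points of $H$ and has $t_n(g_m)=0$ for $n\le m$ and $t_n(g_m)=1$ for $n>m$. Note that $g_m\to1$.

Next, let $P_0\ge P_1\ge\cdots$ be open normal subgroups of $P$ with trivial intersection. If $P$ is finite, use only $P_0=\{1\}$. Let $\bA$ be the disjoint union of $\bH$, of the sets $A_n:=P/P_n\times\bN$, and of one further copy of $\bN$ without structure. We name $H$ and each $A_n$ by a predicate. We also add the graphs of the right translations by elements of $P/P_n$ in the first coordinate of $A_n$, and for $m\le n$ the relation
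\[
\{((pP_n,i),(pP_m,j))\mid p\in P,\ i,j\in\bN\}.
\]
A countable elementary extension of $\bA$ arises by extending $\bH$ elementarily and enlarging the copies of $\bN$. So it is isomorphic to $\bA$ over any given finite subset of $A$. Hence $\bA$ is saturated. It is $\aleph_0$-categorical if $P$ is finite.

The group $\Aut(\bA)$ is the direct product of $P$, acting by left translations, of $\Aut(\bH)$, and of the symmetric groups of the copies of $\bN$. Taking closures,
\[
\EEmb(\bA)=P\times\EEmb(\bH)\times M_1,
\]
where $M_1$ is a product of copies of the monoid of injections of $\bN$. The algebraic closure of a finite set is its union with the fibers $P/P_n\times\{i\}$ that it meets. So $\acl$ is locally finite and $K(\bA)=P$.

Suppose that $\pi$ is an isomorphism of $P$ onto a closed transformation monoid and is not a homeomorphism. Then $\pi\times\mathrm{id}\times\mathrm{id}$, with the target acting on a disjoint union, shows that $\EEmb(\bA)$ lacks automatic homeomorphicity.

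Suppose instead that $z\ne1$ is central in $P$. For a non-principal ultrafilter $\cU$ on the positive integers put
\[
\zeta(f):=\lim_{n\to\cU}z^{t_n(f)}\qquad(f\in\EEmb(\bH)).
\]
In each finite quotient of $P$ we have $z^{n!}=1$ for large $n$. So the limit does not depend on the integers chosen to represent the $t_n(f)$, and $\zeta$ is a homomorphism into the center of $P$. Hence $(p,f,h)\mapsto(p\,\zeta(f),f,h)$ is an automorphism of $\EEmb(\bA)$. It is discontinuous, since $g_m\to1$ while $\zeta(g_m)=z$ for all $m$.
\end{proof}

\begin{example}\label{centerless}
Repeat the construction of $(H,\chi)$ with all colors in $\bZ/3\bZ$. Let $G_1$ be the group of those permutations $g$ of $H$ for which there are $\varepsilon(g)\in\{1,-1\}$ and $t_n(g)\in\bZ/3\bZ$ with
\[
\chi(g(E))=\varepsilon(g)\chi(E)+t_{|E|}(g)
\]
for all non-empty finite $E\subseteq H$. It is closed and oligomorphic, it has no algebraicity, and both signs occur. Let a pair $(g,b)\in G_1\times\bZ/3\bZ$ act on the disjoint union of $H$ and $\bZ/3\bZ$ by $g$ and by $x\mapsto\varepsilon(g)x+b$. These maps form a closed oligomorphic group, so they are the automorphisms of an $\aleph_0$-categorical structure $\bA$.

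If $(g,b)$ is central, then $g=1$, because $G_1$ has no algebraicity. Conjugating by an element of sign $-1$ gives $b=0$. Thus $\Aut(\bA)$ has a trivial center.

The functions $\varepsilon$ and $t_n$ extend to the closure of $G_1$ in $T_H$, where they satisfy $t_n(fh)=t_n(f)+\varepsilon(f)t_n(h)$. Therefore
\[
(f,b)\mapsto\Bigl(f,\ b+\lim_{n\to\cU}t_n(f)\Bigr)
\]
is an automorphism of $\EEmb(\bA)$. As above, a sequence $g_m\to1$ with $t_n(g_m)=1$ for $n>m$ shows that it is discontinuous.
\end{example}

\end{document}
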